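# The truncated entropy vanishes in finite time: a short proof of the $L^\infty$ bound for the Landau equation with moderately soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualdani and Guillen proved that weak solutions of the homogeneous Landau equation with $-2<\gamma\le 0$ and finite mass, energy and entropy satisfy $f(t,v)\le C(1+1/t)^{d/2}(1+|v|)^{-\gamma d/2}$. We give a short proof that uses only the Euclidean Sobolev inequality and involves no iteration. The entropy of $f$ above a rising level satisfies a differential inequality that forces it to vanish. The proof also removes the factor $(1+|v|)^{-\gamma d/2}$ and extends to $\gamma=-2$.

## 1. Introduction

Let $d\ge3$, $-2\le\gamma\le0$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The homogeneous Landau equation for $f(t,v)\ge0$, $v\in\mathbb R^d$, is
$$
\partial_tf=\operatorname{div}(A\nabla f-fb),\qquad A=\kappa\,\big(|z|^\gamma(|z|^2\,\mathrm{Id}-z\otimes z)\big)*f,
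$$
where $\kappa=\kappa(d,\gamma)>0$ is a normalizing constant and
$$
b=\operatorname{div}A=-\kappa(d-1)\,(|z|^\gamma z)*f,\qquad h:=-\operatorname{div}b=\kappa(d-1)(d+\gamma)\,|z|^\gamma*f .
$$
(The drift $b$ is written $\nabla a$ in [GG].) For a symmetric matrix $P$ we write $P[\xi]=P\xi\cdot\xi$. We put $I=4A[\nabla\sqrt f]$, so that $A[\nabla f]=fI$.

*Weak solution* on $[0,T)$, $T\le\infty$, is meant in the sense of Gualdani and Guillen [GG, Definition 2.4]. We use only the following parts of that definition.

**(W1)** For every $t$, the mass $m=\int f>0$ and the energy $\int f|v|^2$ equal their initial values. The entropy $\int f\log f$ is at most its initial value. All three are finite.

**(W2)** Let $\eta\in C_c^2(\mathbb R^d)$. Let $\beta\in C^2(\mathbb R)$ satisfy $\beta''(r)=0$ for large $r$ and $\beta(r)/r\to0$ as $r\to0$. Then for $0<s<t<T$,
$$
\int\eta^2\beta(f(t))-\int\eta^2\beta(f(s))=-\int_s^t\!\!\int(A\nabla f-fb)\cdot\nabla\big(\eta^2\beta'(f)\big).
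$$

**(W3)** The entropy production $D=\int(I-hf)\,dv$ is well defined and locally integrable in time. That is, $\sqrt f\in H^1_{\rm loc}$ and $I-hf\in L^1$ for a.e. $t$, and $D\in L^1_{\rm loc}(0,T)$.

No boundedness of $f$ is assumed.

**Theorem.** *Let $d\ge3$ and $-2\le\gamma\le0$. Every weak solution satisfies*
$$
\|f(t)\|_{L^\infty(\mathbb R^d)}\le C\Big(1+\frac1t\Big)^{d/2}\qquad\text{for all }0<t<T, \tag{1}
$$
*where $C$ depends only on $d$, $\gamma$ and the initial mass, energy and entropy.*

### Previous results

- **Gualdani and Guillen** [GG, Theorem 1.1] proved (1) for $-2<\gamma\le0$ with the extra growing factor $(1+|v|)^{-\gamma d/2}$. They use $A_p$ weights, two-weight Sobolev inequalities, Desvillettes' entropy dissipation estimate, an $L^p$ bootstrap and a localized Moser iteration.
- **Silvestre** [S] proved (1) for $-2\le\gamma\le0$ as an a priori estimate for classical solutions, by an argument of Aleksandrov–Bakelman–Pucci type.
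- **Cameron, Silvestre and Snelson** [CSS] obtained bounds that also decay in $v$, for $\gamma>-2$ and including the inhomogeneous equation. Their weak solutions are assumed to be bounded.
- **Alonso, Bagland and Lods** [ABL], following [ABDL], gave the most elementary energy proof I know of, for $-2\le\gamma<0$. They replace $A_p$ weights by Lorentz space or Hardy–Littlewood–Sobolev estimates, generate $L^p$ norms, and then run a De Giorgi iteration. Their theorem assumes a moment of order greater than $d|\gamma|/2$, and its constant depends on the time horizon.

For the Coulomb potential in dimension three, outside our range, Xu [X] recently proved an a priori $L^\infty$ bound for smooth solutions in terms of mass, energy and entropy.

### What is new

The main contribution is the proof. Consider the truncated entropy
$$
H_k=\int_{\{f>k\}}\Big(f\log\frac fk-f+k\Big)dv ,
$$
and let the level rise according to $k'=k^{1+2/d}$. We show that, for $k$ above a fixed constant,
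$$
H_k^{1/(2d+1)}+c\log k\quad\text{is nonincreasing in time as long as }H_k>0 .
$$
Since $H_k$ is bounded in terms of the initial data, it must vanish by the time $k$ has grown by a fixed factor. This gives (1). No $L^p$ norm of $f$ is propagated, and there is no De Giorgi or Moser iteration.

Sections 2–5 give the complete proof for $-2<\gamma\le0$, including the justification for unbounded weak solutions. This contains Theorem 1.1 of [GG]. Section 6 adds $\gamma=-2$. To my knowledge, (1) as stated is new for this class of solutions. The conditional theorems of [GG] for $\gamma<-2$ are separate statements and are not treated here.

Several ingredients have precedents. The truncated entropy comes from Goudon and Vasseur [GV], and was applied to the Landau equation, within De Giorgi iterations, in [GGIV] and [X]. Perthame and Vasseur [PV] replaced De Giorgi's iteration by an argument with a continuous parameter for Keller–Segel systems. Lemma 1 is the known ellipticity estimate [DV, S]. Lemma 2 is an analogue of an inequality of Ji [J] for the Coulomb case, and uses a local change of variables as in [CSS, J]. Both lemmas are proved in full below.

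### Conventions

Constants $c,C>0$ depend only on the quantities listed in the Theorem. Until Section 6 we assume $-2<\gamma\le0$. From (W1) and the pointwise bound $f\log_-f\le f|v|^2+e^{-|v|^2}$, we have at all times
$$
\int f\langle v\rangle^2+\int f\log_+f\le C,\qquad\text{hence}\qquad\int_{\{f>\lambda\}}f\le\frac C{\log\lambda}\quad(\lambda>1). \tag{2}
$$

## 2. One Sobolev inequality

Time is fixed in this section and the next. The matrix $A$ degenerates at infinity in only one direction. As a result, the Sobolev inequality costs a single factor $\langle v\rangle$, which the energy controls.

For $w\in\mathbb R^d$ let
$$
P_w=\mathrm{Id}-\frac{w\otimes w}{\langle w\rangle^2},\qquad\text{so that}\qquad0<P_w\le\mathrm{Id},\quad\det P_w=\langle w\rangle^{-2}.
$$

**Lemma 1.** *If $|v-w|\le2$, then $A(v)\ge cP_w$.*

*Proof.* Fix a unit vector $\xi$, and let $\pi$ be the orthogonal projection onto $\xi^\perp$. Then
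$$
A(v)[\xi]=\kappa\int|v-y|^\gamma\,|\pi(v-y)|^2f(y)\,dy,\qquad P_w[\xi]=\frac{1+|\pi w|^2}{\langle w\rangle^2}.
$$
By (2), a fixed ball $B_R$ carries mass at least $m/2$. The tube $\{y\in B_R:|\pi(v-y)|<\delta\}$ has volume at most $C\delta^{d-1}$. Its mass is therefore at most $C\lambda\delta^{d-1}+C/\log\lambda$, which is at most $m/4$ for suitable fixed $\lambda$ and $\delta$.

The rest of $B_R$ carries mass at least $m/4$. On that set,
$$
|v-y|^\gamma\ge c\langle w\rangle^{\gamma}\ge c\langle w\rangle^{-2},\qquad1+|\pi w|\le|\pi(v-y)|+R+3\le C|\pi(v-y)| .
$$
Integrating over it gives the claim. ∎

For $u\in H^1_{\rm loc}$ put $S(u)=\int\big(A[\nabla u]+u^2\big)$.

**Lemma 2.** *For every $V\ge0$ and $u\in H^1_{\rm loc}$,*
$$
\int Vu^2\le C\Big(\int V^{d/2}\langle v\rangle\,dv\Big)^{2/d}S(u).
$$

*Proof.* Let $P$ be a constant positive definite matrix. The inequalities of Hölder and Sobolev, with the substitution $v=P^{1/2}x$, give
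$$
\int V\varphi^2\le C_d\,(\det P)^{-1/d}\,\|V\|_{L^{d/2}}\int P[\nabla\varphi],\qquad\varphi\in H^1(\mathbb R^d). \tag{3}
$$
Let $\chi$ be a $1$-Lipschitz cutoff with $\mathbf 1_{B_1(w)}\le\chi\le\mathbf 1_{B_2(w)}$. Apply (3) to $V\mathbf 1_{B_1(w)}$, with $P=P_w$ and $\varphi=\chi u$. By Lemma 1 and $P_w\le \mathrm{Id}$,
$$
\int_{B_1(w)}Vu^2\le C\langle w\rangle^{2/d}\,\|V\|_{L^{d/2}(B_1(w))}\int_{B_2(w)}\big(A[\nabla u]+u^2\big). \tag{4}
$$
Since $\langle w\rangle\le2\langle v\rangle$ on $B_1(w)$, the factor in front of the last integral is at most $C(\int V^{d/2}\langle v\rangle)^{2/d}$. Now integrate over $w\in\mathbb R^d$. ∎

Take $V=|v-w|^\gamma\mathbf 1_{B_\rho(w)}$ with $0<\rho\le1$. Since $\gamma>-2$, we have $\int V^{d/2}\langle v\rangle\le C\langle w\rangle\rho^{d(2+\gamma)/2}$. Hence
$$
\int_{B_\rho(w)}|v-w|^\gamma u(v)^2\,dv\le C\rho^{2+\gamma}\langle w\rangle\,S(u). \tag{5}
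$$

## 3. Two estimates at a fixed level

For $k\ge1$ let $\Phi_k(r)=\int_0^r\log_+(\sigma/k)\,d\sigma$, and define
$$
H_k=\int\Phi_k(f),\qquad X_k=\int(f-k)_+,\qquad F_k=\int_{\{f>k\}}I,\qquad Y_k=F_k+k^{2/d}X_k .
$$
This $H_k$ is the truncated entropy of the introduction. It vanishes exactly when $f\le k$ a.e. By (2),
$$
0\le H_k\le\int f\log_+f\le C. \tag{6}
$$

**Lemma 3.** *Let $\theta=1/(2d+1)$. If $\sqrt f\in H^1_{\rm loc}$ and $k\ge1$, then*
$$
\text{(a)}\quad\int h\,(f-k)_+\le Ck^{-(2+\gamma)/d}\,Y_k,\qquad\qquad\text{(b)}\quad Y_k\ge c\,k^{2/d}H_k^{1-\theta}.
$$

*Proof.* Put $g=(f-k)_+$ and $u=(\sqrt f-\sqrt k)_+$. Then $u^2\le g$ and $4A[\nabla u]=I\mathbf 1_{\{f>k\}}$. Therefore
$$
S(u)\le Y_k,\qquad X_k\le k^{-2/d}Y_k .
$$

(a) Split the convolution $h(w)$ at the radius $\rho=k^{-1/d}$. Outside $B_\rho(w)$ use the mass. Inside, use $f\le2k+2u^2$ and (5). This gives
$$
h(w)\le C\big(\rho^\gamma+k\rho^{d+\gamma}+\rho^{2+\gamma}\langle w\rangle Y_k\big)\le C\rho^{2+\gamma}\big(k^{2/d}+\langle w\rangle Y_k\big).
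$$
Multiply by $g(w)$ and integrate. Since $k^{2/d}X_k\le Y_k$ and $\int g\langle w\rangle\le C$, we obtain (a).

(b) On $\{f>k\}$, the inequality $\log x\le x-1$ gives
$$
\log\frac fk\le d\Big(\frac fk\Big)^{1/d}\Big(1-\Big(\frac kf\Big)^{1/d}\Big)\le d\Big(\frac fk\Big)^{1/d}\frac gf .
$$
On the same set $\Phi_k(f)\le g\log(f/k)$, $\ g^2\le4fu^2$, and $g/f\le(g/f)^{1/d}$. Hence
$$
\Phi_k(f)^2\le4d^2k^{-2/d}\,g\,u^2f^{2/d}\,\frac gf\le4d^2k^{-2/d}\,g\cdot(fg)^{1/d}u^2 .
$$
By Cauchy–Schwarz,
$$
H_k^2\le Ck^{-2/d}X_k\int(fg)^{1/d}u^2 .
$$
Apply Lemma 2 with $V=(fg)^{1/d}$. By Cauchy–Schwarz and (2), $\int V^{d/2}\langle v\rangle=\int\sqrt{fg}\,\langle v\rangle\le CX_k^{1/2}$. Thus
$$
H_k^2\le Ck^{-2/d}X_k^{1+1/d}\,Y_k\le C\big(k^{-2/d}Y_k\big)^{2+1/d},
$$
which is (b). ∎

## 4. The entropy balance at a moving level

For a smooth, rapidly decaying solution, the next lemma follows by multiplying the equation by $\log_+(f/k(t))$ and integrating by parts. This section justifies that computation for weak solutions.

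**Lemma 4.** *Let $k(t)\ge1$ be $C^1$ and nondecreasing on a compact subinterval of $(0,T)$. Then $E(t)=H_{k(t)}(t)$ is absolutely continuous, and for a.e. $t$,*
$$
E'\le-F_k-\frac{k'}kX_k+\int h\,(f-k)_+ .
$$

*Proof.* Since $0\le2+\gamma\le2$, we have $|z|^{2+\gamma}*f\le C\langle v\rangle^2$. By Cauchy–Schwarz,
$$
|A|\le C\langle v\rangle^2,\qquad|b|\le C\langle v\rangle\sqrt h,\qquad|A\nabla f|\le C\langle v\rangle\sqrt{fI}. \tag{7}
$$
Fix a smooth $\eta$ with $\mathbf 1_{B_1}\le\eta\le\mathbf 1_{B_2}$, and put $\eta_R=\eta(\cdot/R)$ for $R\ge1$. Then $|\nabla\eta_R|\le C\langle v\rangle^{-1}\mathbf 1_{\{|v|\ge R\}}$.

*Step 1: the function $\Gamma(t)=\int(f+I+hf)\,dv$ is locally integrable.* By Fubini's theorem, (2), and (5) with a small fixed $\rho$,
$$
\int hu^2\le S(u)+C\int u^2\qquad(u\in H^1_{\rm loc}). \tag{8}
$$
Take $u=\eta_R\sqrt f$. By (7), this gives $\int\eta_R^2hf\le\frac12\int\eta_R^2I+C<\infty$. Rearranging,
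$$
\int\eta_R^2(I+hf)\le3\int\eta_R^2(I-hf)+C .
$$
Letting $R\to\infty$ yields $\Gamma\le3D+C$, and (W3) applies.

*Step 2: a fixed level.* Let $\beta''\ge0$ be continuous with compact support in $(0,\infty)$, and let $\beta(0)=\beta'(0)=0$. Put $\psi(r)=\int_0^r\sigma\beta''(\sigma)\,d\sigma$. Then $\beta'$, $\psi$ and $\psi(r)/r$ are bounded, and $f\beta''(f)\nabla f=\nabla\psi(f)$. For a.e. time,
$$
\begin{aligned}
-\int(A\nabla f-fb)\cdot\nabla\big(\eta_R^2\beta'(f)\big)
={}&\int\eta_R^2\big(h\psi(f)-f\beta''(f)I\big)\\
&-\int\big(\beta'(f)(A\nabla f-fb)+\psi(f)b\big)\cdot\nabla\eta_R^2 .
\end{aligned}
$$
Here we integrated $b\cdot\nabla(\eta_R^2\psi(f))$ by parts. This is justified by mollification: $\eta_R^2\psi(f)\in H^1\cap L^\infty$ has compact support, $h\in L^1_{\rm loc}$, and $b\in L^2_{\rm loc}$ by (7).

By (7), the last integrand is bounded by $C_\beta(f+I+hf)\mathbf 1_{\{|v|\ge R\}}$. Step 1 therefore allows $R\to\infty$ in (W2), giving
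$$
\int\beta(f(t))-\int\beta(f(s))=\int_s^t\!\!\int\big(h\psi(f)-f\beta''(f)I\big).
$$
Let $\beta''(r)$ increase to $r^{-1}\mathbf 1_{\{r>k\}}$, for a constant $k\ge1$. Then $\beta\uparrow\Phi_k$ and $\psi(r)\uparrow(r-k)_+$. Each of the four integrals converges monotonically to a finite limit. Hence
$$
H_k(t)-H_k(s)=\int_s^tG_k(r)\,dr,\qquad G_k:=\int h\,(f-k)_+-F_k,\qquad|G_k|\le\Gamma .
$$

*Step 3: a moving level.* At each time, $k\mapsto H_k$ is $C^1$ with derivative $-X_k/k\in[-m,0]$. For $s<t$, Step 2 gives
$$
E(t)-E(s)=\big(H_{k(t)}(t)-H_{k(s)}(t)\big)+\int_s^tG_{k(s)}(r)\,dr .
$$
Thus $E$ is absolutely continuous.

If $1\le k\le l$, then $F_k\ge F_l$ and $(f-k)_+\le(f-l)_++(l-k)f$. So $G_k\le G_l+(l-k)\Gamma$, and
$$
\int_s^tG_{k(s)}(r)\,dr\le\int_s^tG_{k(r)}(r)\,dr+\big(k(t)-k(s)\big)\int_s^t\Gamma .
$$
The last term is $o(t-s)$. To conclude, divide by $t-s$ and let $s\uparrow t$ at a Lebesgue point of $r\mapsto G_{k(r)}(r)$ where $E$ is differentiable. ∎

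## 5. Proof of the Theorem

By Lemma 3(a), there is a constant $k_*\ge1$ such that, for a.e. time,
$$
\int h\,(f-k)_+\le\tfrac12Y_k\qquad\text{for all }k\ge k_* . \tag{9}
$$
Fix $t_0\in(0,T)$ and put $\tau=\min\{t_0/2,\ \tfrac d4k_*^{-2/d}\}$. For $\varepsilon\in(0,1)$ define
$$
k(t)=\Big(\frac2d\,(t_0-t+\varepsilon\tau)\Big)^{-d/2},\qquad t_0-\tau\le t\le t_0 .
$$
Then $k\ge k_*$ and $k'/k=k^{2/d}$. Lemma 4, (9) and Lemma 3(b) show that $E(t)=H_{k(t)}(t)$ satisfies
$$
E'\le-Y_k+\tfrac12Y_k\le-c\,k^{2/d}E^{1-\theta}=-c\,(\log k)'\,E^{1-\theta}.
$$

Suppose that $E(t_0)>0$. Since $E$ is nonincreasing, it is bounded away from zero on the whole interval. We may therefore divide by $E^{1-\theta}$ and integrate. By (6),
$$
\frac d2\log\Big(1+\frac1\varepsilon\Big)=\log\frac{k(t_0)}{k(t_0-\tau)}\le\frac{E(t_0-\tau)^\theta}{c\,\theta}\le C .
$$
The constant $C$ does not depend on $\varepsilon$ or $t_0$. Fix $\varepsilon$ so small that this inequality fails. Then $E(t_0)=0$, which means that
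$$
f(t_0,v)\le k(t_0)=\Big(\frac{d}{2\varepsilon\tau}\Big)^{d/2}\le C\Big(1+\frac1{t_0}\Big)^{d/2}\qquad\text{for a.e. }v .
$$
This proves the Theorem for $-2<\gamma\le0$. ∎

## 6. The endpoint $\gamma=-2$

This section is not needed for the theorem of [GG]. The strict inequality $\gamma>-2$ served only to obtain (8) and (9), through (5) and Lemma 3(a). It suffices to prove (8) and (9) for $\gamma=-2$. As in [W, S, ABL], the necessary smallness now comes from the entropy.

We use the Lorentz space form of Sobolev's inequality [O]: for $d\ge3$, $V\ge0$ and $\varphi\in H^1(\mathbb R^d)$,
$$
\int V\varphi^2\le C_d\|V\|_{d/2,\infty}\int|\nabla\varphi|^2,\qquad\|V\|_{d/2,\infty}=\sup_{\lambda>0}\lambda\,|\{V>\lambda\}|^{2/d}.
$$
(It also follows from Hardy's inequality by symmetric rearrangement.) Under linear substitutions the weak norm scales like the $L^{d/2}$ norm, so (3) and (4) hold with it. The function $V=|v-w|^{-2}$ has finite weak norm and is at most $1$ outside $B_1(w)$. Hence
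$$
\int|v-w|^{-2}u(v)^2\,dv\le C\langle w\rangle\,S(u). \tag{10}
$$
We also use two elementary bounds:
$$
\int_{\{f>\lambda\}}f\langle v\rangle\le\frac C{\sqrt{\log\lambda}},\qquad\big\||z|^{-2}*q\big\|_{L^\infty}\le C\|q\|_{L^\infty}^{2/d}\|q\|_{L^1}^{1-2/d}. \tag{11}
$$
The first follows from (2) and Cauchy–Schwarz. The second follows by splitting the convolution at the radius $(\|q\|_{L^1}/\|q\|_{L^\infty})^{1/d}$.

*Proof of (8).* In the convolution defining $h$, split $f$ into its parts on $\{f\le\lambda\}$ and $\{f>\lambda\}$. By (10) and (11),
$$
\int hu^2\le C\lambda^{2/d}\int u^2+\frac C{\sqrt{\log\lambda}}\,S(u).
$$
Now take $\lambda$ large.

*Proof of (9).* Let $k\ge2$ and $u=(\sqrt f-\sqrt k)_+$. Since $f\le4u^2$ on $\{f>4k\}$,
$$
f\le f\,\mathbf 1_{\{f\le\sqrt k\}}+f\,\mathbf 1_{\{\sqrt k<f\le4k\}}+4u^2 .
$$
The middle term has mass at most $C/\log k$ by (2). So (10), (11) and $S(u)\le Y_k$ give
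$$
h(w)\le Ck^{1/d}+Ck^{2/d}(\log k)^{2/d-1}+C\langle w\rangle Y_k .
$$
Multiply by $(f-k)_+$ and integrate, using (11) and $k^{2/d}X_k\le Y_k$:
$$
\int h\,(f-k)_+\le C\Big(k^{-1/d}+(\log k)^{2/d-1}+(\log k)^{-1/2}\Big)Y_k .
$$
Since $d\ge3$, the bracket tends to $0$ as $k\to\infty$. This proves (9), and the rest of the proof is unchanged. ∎

## References

[ABDL] R. Alonso, V. Bagland, L. Desvillettes, B. Lods, *About the Landau–Fermi–Dirac equation with moderately soft potentials*, arXiv:2104.09170.

[ABL] R. Alonso, V. Bagland, B. Lods, *The Landau equation with moderate soft potentials: an approach using $\varepsilon$-Poincaré inequality and Lorentz spaces*, arXiv:2308.04384.

[CSS] S. Cameron, L. Silvestre, S. Snelson, *Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 625–642.

[DV] L. Desvillettes, C. Villani, *On the spatially homogeneous Landau equation for hard potentials. I*, Comm. Partial Differential Equations 25 (2000), 179–259.

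[GG] M. Gualdani, N. Guillen, *On $A_p$ weights and the Landau equation*, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1708.00067.

[GGIV] F. Golse, M. P. Gualdani, C. Imbert, A. Vasseur, *Partial regularity in time for the space homogeneous Landau equation with Coulomb potential*, arXiv:1906.02841.

[GV] T. Goudon, A. Vasseur, *Regularity analysis for systems of reaction-diffusion equations*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 117–142.

[J] S. Ji, *Entropy dissipation estimates for the Landau equation with Coulomb potentials*, arXiv:2305.09841.

[O] R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.

[PV] B. Perthame, A. Vasseur, *Regularization in Keller–Segel type systems and the De Giorgi method*, Commun. Math. Sci. 10 (2012), 463–476.

[S] L. Silvestre, *Upper bounds for parabolic equations and the Landau equation*, J. Differential Equations 262 (2017), 3034–3055.

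[W] K.-C. Wu, *Global in time estimates for the spatially homogeneous Landau equation with soft potentials*, J. Funct. Anal. 266 (2014), 3134–3155.

[X] L. Xu, *Macroscopic $L^\infty$ bounds for the homogeneous Landau–Coulomb equation*, arXiv:2611.17000.
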